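\documentclass[aps,prl,twocolumn,a4paper,floatfix]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gC}{g_{\rm C}}

\begin{document}

\title{Density-wave ordering and superfluidity of a strongly interacting Fermi gas in a cavity beyond linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon-mediated interactions turn a strongly interacting Fermi gas into a density wave (DW). This transition has been described as second order, with a threshold fixed by the compressibility, and the fate of the superfluid above it has remained open. Here, we solve the equilibrium problem to all orders in the modulation, for a long DW period and a general equation of state, trap and temperature. We prove that the compressibility $K=\partial N/\partial\mu$ gives the threshold at every atom number $N$ if and only if $\ln K$ is a concave function of $N$. Wherever $\ln K$ is convex, the transition is first order and precedes the linear instability. The Fermi gas violates the criterion in two regimes. In a box at zero temperature, the Lee-Huang-Yang energy makes the onset discontinuous on the Bose-Einstein side of the crossover. Near the superfluid critical temperature the onset is discontinuous in both box and harmonic traps, and a normal gas jumps directly into a stack of superfluid layers. The unitary gas at zero temperature orders continuously. It remains a connected superfluid up to $\frac58(3\pi/4)^{2/3}\simeq1.11$ times the threshold in a box, and $(16/5)^{1/3}\simeq1.47$ times the threshold in a harmonic trap.
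\end{abstract}

\maketitle

Atoms in a transversely pumped optical cavity interact over the whole size of the cloud by exchanging photons~\cite{Mivehvar}. When this interaction is attractive and strong enough, the gas forms a density wave (DW) and scatters light superradiantly, as observed with condensates~\cite{Baumann} and with ideal Fermi gases~\cite{Zhang}. Adding a Feshbach resonance makes it possible to study DW order and fermionic superfluidity in one system.

Helson \textit{et al.}~\cite{Helson} realized this situation across the crossover from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC). Their pump is nearly parallel to the cavity axis, so that one small wavevector $\mathbf k=\mathbf k_-$ dominates the low-energy physics. Retaining this wavevector gives
\begin{equation}
\hat H=\hat H_{\rm at}-g\hat X^2,\qquad
\hat X=\int d^3r\,\hat n(\mathbf r)\cos(\mathbf k\cdot\mathbf r).
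\label{eq:H}
\end{equation}
Here $\hat H_{\rm at}$ describes the trapped gas with contact interactions, and $g=-\mathcal D_0/4>0$ in the notation of Ref.~\cite{Helson}. A second-order Landau expansion, with the long-wavelength susceptibility $\chi_0=K/8$, gave the threshold $g=1/K$, where $K=\partial N/\partial\mu$ is the isothermal compressibility of the whole cloud. Whether the ordered gas is superfluid was left as an open question.

Experiments have since followed the growth of the order~\cite{Zwettler} and imaged it~\cite{Buhler}. Theories of the three-dimensional crossover have addressed the linear instability~\cite{Chen,Marijanovic}, and coexisting density and pairing orders were recently obtained in a one-dimensional Hartree-Fock-Bogoliubov calculation~\cite{Sharma}. For ideal gases more is known: bosons have a bicritical point at the condensation temperature~\cite{Piazza}, and fermions can order discontinuously because of their band or Fermi-surface structure~\cite{Keeling,Xu}. For interacting matter, a global interaction is known to reduce to a self-consistent field~\cite{Bogoliubov,Roman}. H\"ormann~\cite{Hormann} used this reduction to classify transitions of spin models in cavities through their nonlinear response. He showed that a divergent susceptibility forces a first-order transition, by the Larkin-Pikin mechanism~\cite{Larkin}, while a three-dimensional XY critical point can escape it. For the strongly interacting Fermi gas, the required nonlinear response is not known at general wavevector.

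Here we show that at small wavevector the order of the transition follows from a convexity property of the equation of state. The criterion is necessary and sufficient, and it controls modulations of any amplitude. It proves the threshold of Ref.~\cite{Helson} for the unitary gas at zero temperature, identifies two regimes where that threshold fails, and determines where the ordered gas is superfluid. No approximation is made for the pairing.

We consider the equilibrium of Eq.~\eqref{eq:H} at fixed $N$ and temperature $T$. The DW period is taken to be large compared with the microscopic lengths and small compared with the cloud. In this limit the free energy is the minimum of
\begin{equation}
\mathcal F[\nu]=\av{F(\nu)}-g\av{\nu\cos\varphi}^2,\qquad \av{\nu}=N,
\label{eq:F}
\end{equation}
over profiles $\nu(\varphi)\ge0$ (see Methods). Brackets denote the average over the phase $\varphi=\mathbf k\cdot\mathbf r$. The function $F(N)$ is the exact free energy of the trapped gas without the cavity, so that $K=1/\partial_N^2F$. We assume that $K$ is continuous and positive for $N>0$, and bounded as $N\to0$. The minimizers have the form
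\begin{equation}
\nu(\varphi)=N(\mu+\lambda\cos\varphi),\qquad \lambda=2gX,
\label{eq:profile}
\end{equation}
where $N(\mu)$ is the equation of state of the cloud, $X=\av{\nu\cos\varphi}$ is the order parameter, and $\lambda\geq0$ is the amplitude of the self-generated potential.

\section{Density-wave ordering}

Let $\gC$ be the coupling above which the global minimum of Eq.~\eqref{eq:F} is ordered. Our central result has three parts, all proved in the Methods.

\textit{(A) Threshold.} Let $\ln\bar K(N)$ be the smallest concave function of $N$ lying above $\ln K(N)$. Then
\begin{equation}
1/\bar K(N)\le \gC\le 1/K(N).
\label{eq:bounds}
\end{equation}

\textit{(B) Criterion.} The equality $\gC=1/K$ holds for every $N$ if and only if
\begin{equation}
\ln K\ \text{is concave in}\ N,
\label{eq:criterion}
\end{equation}
or equivalently $1/K$ is convex in $\mu$. If the concavity is strict, there is a single ordered solution for each $g>1/K$, up to the sign of $X$. It grows continuously from zero and has no jump at any larger coupling.

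\textit{(C) Excluded states.} Let $I$ be an interval of chemical potentials on which $1/K$ is strictly concave in $\mu$. No ordered equilibrium state has its whole range $[\mu-\lambda,\mu+\lambda]$ within $I$. If the chemical potential $\mu_0$ of the unordered gas lies in the interior of $I$, then $\gC<1/K$ and $X$ jumps at $\gC$. The DW susceptibility $\chi_0/(1-gK)$ is then still finite at the transition.

The criterion has a simple local meaning. For a smooth equation of state, the cost of a weak modulation is
\begin{equation}
\av{F(\nu)}-F(N)=\frac{X^2}{K}-\frac{\partial_N^2\ln K}{4K}\,X^4+o(X^4).
\label{eq:Landau}
\end{equation}
A positive quartic term does not in general rule out a deeper minimum at large amplitude. Statement (B) shows that there is none if this term is positive at all atom numbers.

We now apply these results to the Fermi gas; Table~\ref{tab} summarizes the outcome. At $T=0$ and unitarity, scale invariance gives $N\propto\mu^s$, with $s=3/2$ in a box and $s=3$ in a harmonic trap. Then $\ln K=(1-1/s)\ln N+{\rm const}$ is strictly concave. The transition is continuous and $\gC=1/K$ exactly.

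A uniform gas on the BEC side behaves differently. It consists of dimers of density $n_d$ with scattering length $a_d\simeq0.6a$~\cite{Petrov}. Their Lee-Huang-Yang (LHY) energy~\cite{LHY,Leyronas} gives
\begin{equation}
1/K\propto 1+16\sqrt{n_da_d^3/\pi}+\dots
\label{eq:LHY}
\end{equation}
We measure $\mu$ from half the dimer energy, so that $\mu\propto n_d$ at leading order. The right-hand side is strictly concave in $\mu$, and by (C) the transition is first order. Although the LHY term is small, the jump is not: in the dilute limit, $X/N$ jumps from $0$ to $1/2$. The phase boundary of a gas in a box therefore changes order between unitarity and the BEC limit.

Harmonic confinement removes this effect. The BEC limit then has $s=5/2$, and the criterion holds throughout the crossover under a mild condition on the uniform gas (see Methods). This is consistent with the growth of the susceptibility reported at all scattering lengths in Ref.~\cite{Helson}.

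The second violation occurs near the superfluid transition, at $\mu=\mu_c(T)$. This transition belongs to the three-dimensional XY class. With $t=\mu-\mu_c$, the compressibility $\kappa=\partial n/\partial\mu$ of the uniform gas has a finite cusp,
\begin{equation}
\kappa\simeq\kappa_c-A_\pm|t|^{p},\qquad p=-\alpha=0.0151(3),
\label{eq:cusp}
\end{equation}
where $\alpha$ is the specific-heat exponent~\cite{Campostrini}. The amplitudes on the normal ($+$) and superfluid ($-$) sides are positive, with $A_+/A_-\simeq1.06$~\cite{Hasenbusch}. We show in the Methods that $1/K$ is strictly concave on both sides of $\mu_c$, in a box as well as in a harmonic trap. \textit{DW ordering is thus first order just above and just below the superfluid transition.} In contrast to the Larkin-Pikin mechanism, no divergent susceptibility is needed. The modulation samples both signs of $\mu-\mu_0$, so it responds to the curvature of $K$, which diverges even though $K$ is finite.

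\begin{table}[t]
\caption{Long-wavelength phase diagram. The last column gives the range of $g/\gC$ in which the ordered gas is a connected superfluid. Elsewhere in the ordered phase it is layered.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Regime & Trap & Onset & Connected\\
\hline
Unitarity, $T=0$ & box & continuous & $1$--$1.107$\\
Unitarity, $T=0$ & harmonic & continuous & $1$--$1.474$\\
BEC limit, $T=0$ & box & first order & never\\
BEC limit, $T=0$ & harmonic & continuous & $1$--$1.348$\\
Close to $T_c$ & both & first order & never\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Superfluidity in the ordered phase}

In the long-wavelength limit, each part of the cloud is in the equilibrium state of the uniform gas at the local chemical potential. At the trap center this ranges from $\mu-\lambda$ in the troughs to $\mu+\lambda$ on the crests. The superfluid is \textit{connected} if both values exceed $\mu_c$, and \textit{layered} if only the second does.

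At fixed $N$ and $T$, the crest value $\mu+\lambda$ increases strictly with $\lambda$ and without bound (see Methods). DW order therefore never destroys local superfluidity, and a strong enough pump makes the crests of a normal gas superfluid. The mechanism is the one by which a dimple potential condenses a Bose gas~\cite{Stamper}, with the potential now generated by the atoms. The trough value $\mu-\lambda$ decreases strictly, so the connection between crests is eventually lost.

For the unitary gas at $T=0$, the connected phase can be solved in closed form. In a box, with $z=\mu/\sqrt{\mu^2-\lambda^2}\ge1$ and Legendre functions $P_\ell(z)$, we find
\begin{align}
\frac{\gC}{g}&=\frac{8}{15}\frac{P'_{3/2}}{(P_{3/2})^{1/3}},\qquad
\frac XN=\frac25\sqrt{z^2-1}\,\frac{P'_{3/2}}{P_{3/2}},\nonumber\\
f_\parallel&=\frac{1}{P_{3/2}\,P_{1/2}}.
\label{eq:box}
\end{align}
Here $f_\parallel$ is the superfluid fraction along $\mathbf k$. It is given by Leggett's expression~\cite{Leggett}, which the unitary gas attains at small wavevector~\cite{Orso}. The transverse superfluid fraction remains equal to one. Close to threshold, with $\epsilon=g/\gC-1$, Eq.~\eqref{eq:box} gives $X/N\simeq\sqrt{6\epsilon}$ and $f_\parallel\simeq1-12\epsilon$.

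In a harmonic trap the solution is algebraic. With $\mu$ and $\lambda$ in units of $\mu_0$,
\begin{gather}
\frac{g}{\gC}=\frac{6\mu}{1+5\mu^3},\qquad
\lambda^2=\frac{2(1-\mu^3)}{3\mu},\nonumber\\
\frac XN=\frac38\lambda\,(4\mu^2+\lambda^2).
\label{eq:trap}
\end{gather}
Both solutions end when the troughs empty, at $\lambda=\mu$. For any power law $N\propto\mu^s$ with $s>1$, this happens at $X/N=s/(s+1)$ and
\begin{equation}
\frac{g}{\gC}=\frac{s+1}{4}\left[\frac{\sqrt\pi\,\Gamma(s+1)}{\Gamma(s+\frac12)}\right]^{1/s}.
\label{eq:window}
\end{equation}
This yields the numbers in Table~\ref{tab}. They are independent of the Bertsch parameter.

In the two first-order regimes, statement (C) removes the connected phase altogether. On the BEC side, the uniform condensate jumps into slabs separated by vacuum. For atom numbers close enough to the superfluid transition, every ordered equilibrium state satisfies $\mu-\lambda<\mu_c<\mu+\lambda$. A normal gas then acquires DW order and superfluidity in one jump, while a superfluid jumps into layers separated by normal gas.

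\section{Discussion}

These results replace the linear estimate of the phase boundary by a nonlinear solution with an exact domain of validity. Statements (A)--(C) are mathematical consequences of Eq.~\eqref{eq:F}. Their application uses scale invariance at unitarity, the LHY expansion and XY criticality. We take the last two as established physical inputs and assume, as usual, that their asymptotic forms can be differentiated.

The criterion can be checked directly on measured equations of state~\cite{Navon,Ku}. For instance, $K$ grows without bound at large $N$, which is impossible if $\ln K$ is concave and decreases somewhere. Any maximum of $K$ along an isotherm thus implies first-order ordering at some density, whatever the critical exponents. The signatures are a jump in the photon flux and a susceptibility that stays finite at the equilibrium threshold. Box traps~\cite{Mukherjee} are the most favorable setting, since harmonic averaging weakens the singularity at $T_c$.

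The main limitation is the long-wavelength limit. We show in the Methods that a first-order jump persists at small nonzero $k$, and on the BEC side we obtain the explicit range $k<0.13\,k_{\rm F}(k_{\rm F}a)^{5/4}$. The present apparatus has $k\simeq0.6\,k_{\rm F}$~\cite{Marijanovic}, so a quantitative test requires a smaller pump angle. At finite $k$, tunneling will also keep the layers weakly coupled. We have not located the points where the boundary changes order, which requires second derivatives of the measured $K$. Nor do we explain why the threshold measured in Ref.~\cite{Helson} is about twice the zero-temperature estimate. Equation~\eqref{eq:bounds} does exclude equilibrium nonlinearity as the cause, because it can only lower the threshold.

\section*{METHODS}

\subsection*{Theoretical model}

Equation~\eqref{eq:H} is the atom-only Hamiltonian of Ref.~\cite{Helson} with $\hat\Theta=\hat X/2$. As in the threshold estimate made there, we omit the pump lattice and the large wavevector $\mathbf k_+$, and we take the cavity detuning to be much larger than the linewidth and the dispersive shift.

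We derive Eq.~\eqref{eq:F} by the block method used for long-range forces and slowly varying potentials~\cite{Lebowitz,Marchioro}. Place the gas on a lattice of $M$ sites, with finite-range hopping, on-site interactions and a continuous trap $U(\mathbf r)$ whose size scales with the system. Let $M\to\infty$ at fixed $N/M$ and $gM$, and then let $k\to0$. For the zero-range gas, the lattice spacing is sent to zero last.

Divide the lattice into cubes of side $\ell\simeq k^{-1/2}$. Dropping the hopping between cubes changes $\hat H$ by an operator of norm $O(M/\ell)$. Replacing $\cos(\mathbf k\cdot\mathbf r)$ and $U$ by their values $c_b$ and $U_b$ at the center of each cube $b$ changes it by $O(Mk\ell)+o(M)$. The free energy changes by at most these norms. The atom numbers $N_b$ are now conserved, and the free energy of a sector $\{N_b\}$ is
\begin{equation}
\sum_b\big[F_\ell(N_b)+U_bN_b\big]-g\Big(\sum_bc_bN_b\Big)^2,
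\end{equation}
where $F_\ell$ is the free energy of one cube. There are at most $(2\ell^3+1)^{M/\ell^3}$ sectors. The total free energy therefore equals the smallest sector free energy, up to $O(M\ell^{-3}\ln\ell)$.

As $\ell\to\infty$, $F_\ell/\ell^3$ tends uniformly to the free-energy density $f(n)$ of the uniform gas. The phases of the cubes become uniformly distributed in every macroscopic region. We are left with the minimum over $n(\mathbf r,\varphi)$ of
\begin{equation}
\int d^3r\,\av{f(n)+Un}-g\Big(\int d^3r\,\av{n\cos\varphi}\Big)^2 .
\end{equation}
Minimizing first at fixed $\nu(\varphi)=\int d^3r\,n(\mathbf r,\varphi)$ gives Eq.~\eqref{eq:F}.

\subsection*{Nonlinear response}

We use $-gX^2=\min_\lambda(\lambda^2/4g-\lambda X)$. At fixed $\lambda$ the problem for $\nu$ is strictly convex. Its solution is $\nu=N(\mu+\lambda c)$, where $c=\cos\varphi$ and $\mu(\lambda)$ is fixed by the atom number. At $T=0$ we set $N=K=0$ for $\mu<0$. Let $X(\lambda)=\av{\nu c}$ and $R(\lambda)=2X(\lambda)/\lambda$. The free energy relative to the unordered state is then
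\begin{equation}
L(\lambda)=\int_0^\lambda d\lambda'\,\frac{\lambda'}{2}\left[\frac1g-R(\lambda')\right].
\label{eq:L}
\end{equation}
Ordered stationary states obey $gR=1$, and
\begin{equation}
\frac1{\gC}=\sup_{\lambda>0}\frac{2}{\lambda^2}\int_0^\lambda d\lambda'\,\lambda'R(\lambda').
\label{eq:sup}
\end{equation}

Define $K_m=\av{K(\mu+\lambda c)\cos m\varphi}$. Differentiating the atom number and $X$ gives
\begin{equation}
\frac{d\mu}{d\lambda}=-\frac{K_1}{K_0},\qquad
\frac{dX}{d\lambda}=\frac{K_0+K_2}{2}-\frac{K_1^2}{K_0}.
\label{eq:derivs}
\end{equation}
An integration by parts in $\varphi$ gives $X=\lambda\av{K\sin^2\varphi}$, that is, $R=K_0-K_2$. In particular $R(0^+)=K(\mu_0)$, while $X\le N$ implies $R\to0$ at large $\lambda$. Combining these relations,
\begin{equation}
\lambda\frac{dR}{d\lambda}=2\left(K_2-\frac{K_1^2}{K_0}\right).
\label{eq:identity}
\end{equation}

Since $|K_1|<K_0$, Eq.~\eqref{eq:derivs} shows that $\mu+\lambda$ increases and $\mu-\lambda$ decreases strictly with $\lambda$. If $\mu+\lambda$ stayed bounded as $\lambda\to\infty$, then $\av\nu$ would tend to zero, which is impossible. Finally, Eq.~\eqref{eq:L} shows that the minimizing $\lambda$ is nondecreasing in $g$ and diverges with $g$. This proves the statements on crests and troughs.

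The key step is the sign of Eq.~\eqref{eq:identity}: \textit{if $1/K$ is convex on $[\mu-\lambda,\mu+\lambda]$, then $dR/d\lambda\le0$; if it is concave, then $dR/d\lambda\ge0$. Equality requires $1/K$ to be affine on this interval.} Convexity allows the value $+\infty$ in empty regions.

To prove this, set $r=K_1/K_0$ and compare $q(c)=K(\mu+\lambda c)$ with the Poisson kernel
\begin{equation}
Q(c)=K_0\,\frac{1-r^2}{1-2rc+r^2},
\end{equation}
for which $\av{Q\cos m\varphi}=K_0r^m$. By construction, $\av{q-Q}=\av{(q-Q)c}=0$. We now use a sign-change argument of the kind familiar from moment problems~\cite{Karlin}. Because $1/Q$ is affine in $c$, the function $1/q-1/Q$ is convex whenever $1/K$ is. The set where it is negative, which is the set where $q>Q$, is therefore an interval. If this set is empty, then $q=Q$ almost everywhere, because the means agree. Otherwise, call its endpoints $c_1$ and $c_2$. Then
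\begin{equation}
(q-Q)(c-c_1)(c-c_2)\le0\quad\text{on }[-1,1].
\end{equation}
Averaging gives $\av{(q-Q)c^2}\le0$, which is $K_2\le K_0r^2=K_1^2/K_0$. Equality forces $q=Q$ almost everywhere. If $1/K$ is concave, the set where $q<Q$ is an interval and all inequalities are reversed.

\subsection*{Theoretical phase boundary}

\textit{Proof of (A).} The upper bound is the limit $\lambda\to0$ in Eq.~\eqref{eq:sup}. The lower bound is trivial if $\bar K=\infty$. Otherwise, a supporting line of $\ln\bar K$ at $N$ provides a number $b$ such that $\partial_\nu^2F(\nu)\ge e^{b(\nu-N)}/\bar K(N)$ for all $\nu>0$. Set $u=b(\nu-N)$, so that $\av u=0$. Integrating twice and averaging gives
\begin{equation}
\av{F(\nu)}-F(N)\ge\frac{\av{e^u}-1}{b^2\bar K(N)}.
\label{eq:lower}
\end{equation}
We bound $\av{e^u}$ with the factorization that underlies the Lebedev-Milin inequalities~\cite{Duren}. Let $u_m$ be the Fourier coefficients of $u$, and let $h=\sum_{m\ge1}u_me^{im\varphi}$. Then $e^u=|e^h|^2$ and $e^h=1+u_1e^{i\varphi}+\dots$, so Parseval's identity gives
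\begin{equation}
\av{e^u}\ge1+|u_1|^2\ge1+b^2X^2 .
\end{equation}
This holds for trigonometric polynomials, and by uniform approximation for all continuous profiles, which include the minimizers. The cost in Eq.~\eqref{eq:lower} is thus at least $X^2/\bar K$; the case $b=0$ follows as a limit. No ordered state is favorable for $g<1/\bar K$.

\textit{Proof of (B).} The two forms of the criterion are equivalent because $\partial_N\ln K=-\partial_\mu(1/K)$ and $N$ increases with $\mu$. If the criterion holds, then $\bar K=K$ and (A) gives $\gC=1/K$. If it holds strictly, $R$ decreases strictly from $K$ to $0$. By Eq.~\eqref{eq:L}, the unique minimizer for $g>1/K$ is then $\lambda=R^{-1}(1/g)$, which is continuous in $g$.

For the converse, first take $F$ smooth and insert $\nu=N+2X\cos\varphi+y\cos2\varphi$, with $y=O(X^2)$. Writing $F_j=\partial_N^jF$, the cost to fourth order is
\begin{equation}
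F_2X^2+\tfrac14F_2y^2+\tfrac12F_3X^2y+\tfrac14F_4X^4 .
\end{equation}
Higher harmonics do not contribute at this order. The minimum is at $y=-F_3X^2/F_2$ and equals Eq.~\eqref{eq:Landau}.

Now let $\ln K$ be only continuous, and not concave. Then it falls below its chord somewhere in an interval $[N_a,N_b]$. For small $\eta>0$, the function
\begin{equation}
\ln K-\text{chord}+\eta\,(N-N_a)(N_b-N)
\end{equation}
has a negative minimum at an interior point $N_*$. Hence $\ln K\ge w$ near $N_*$, with equality at $N_*$, where $w$ is a quadratic polynomial with $\partial_N^2w=2\eta$. Let $\tilde F$ be a smooth function with $\partial_N^2\tilde F=e^{-w}\ge\partial_N^2F$. Any weak modulation around $N_*$ costs no more with $F$ than with $\tilde F$. By Eq.~\eqref{eq:Landau} applied to $\tilde F$, one such modulation costs less than $X^2/K(N_*)$. Thus $\gC<1/K$ at $N_*$.

\textit{Proof of (C).} If $[\mu-\lambda,\mu+\lambda]\subset I$, then $dR/d\lambda>0$. At a stationary point, $d^2L/d\lambda^2=-(\lambda/2)\,dR/d\lambda<0$, so the state is not a minimum. If $\mu_0$ is interior to $I$, then $R$ initially rises above $K$, and Eq.~\eqref{eq:sup} gives $\gC<1/K$. For $g$ near $\gC$, Eq.~\eqref{eq:L} is then positive on a fixed interval $0<\lambda\le\lambda_0$. The ordered minimum must appear beyond $\lambda_0$, which is a jump.

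\subsection*{The crossover at zero temperature}

In a box on the BEC side, Eq.~\eqref{eq:LHY} gives $1/K\propto1+C\sqrt\mu+O(\mu\ln\mu)$ with $C>0$. This is strictly concave on some interval $[0,\mu_1]$. A state with $\lambda\le\mu$ has $N\ge N(\mu)/2$, so $\mu+\lambda\le2\mu<\mu_1$ for a sufficiently dilute gas. By (C), every ordered equilibrium state therefore has $\lambda>\mu$ and contains empty regions.

In the dilute limit $N(\mu)$ becomes linear for $\mu>0$. For this limiting equation of state, the sign rule for Eq.~\eqref{eq:identity} gives $R=K$ when $\lambda\le\mu$ and $R<K$ when $\lambda>\mu$. The ordered state at threshold has $R=1/\gC>K$, so it must have $\lambda/\mu\to1$. Its profile tends to $N(1+\cos\varphi)$, and $X/N\to1/2$.

In a harmonic trap, at any temperature,
\begin{align}
K(\mu)&\propto\int_0^\infty dE\,E^{1/2}\kappa(\mu-E),\nonumber\\
K'(\mu)&\propto\int_0^\infty dE\,E^{-1/2}\kappa(\mu-E),
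\label{eq:average}
\end{align}
where primes on $K$ denote $\partial_\mu$. At $T=0$, let $\gamma=d\ln\kappa/d\ln\mu$. Substituting $E=\mu(1-x)$ shows that $\mu K'/K-3/2$ and $\mu K''/K'-1/2$ are both averages of $\gamma$ with positive weights. Suppose that $-1/2\le\gamma\le1$ throughout the crossover. Then
\begin{equation}
\mu K''/K'\le3/2<2\le2\mu K'/K .
\end{equation}
Since $(1/K)''=(2K'^2-KK'')/K^3$, the criterion holds strictly. This is the condition mentioned in the main text. We have not proved it at intermediate couplings; $\gamma$ equals $0$ in the BEC limit and $1/2$ at unitarity and in the BCS limit.

\subsection*{Vicinity of the superfluid transition}

Equation~\eqref{eq:cusp} follows from the singular part of the pressure, proportional to $|t|^{2-\alpha}$. The same term produces the specific-heat cusp, so the two amplitude ratios are equal.

In a box $K\propto\kappa$, and
\begin{equation}
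\kappa''\simeq p(1-p)A_\pm|t|^{p-2},\qquad
\kappa'^2\simeq p^2A_\pm^2|t|^{2p-2}.
\end{equation}
The inequality $\kappa\kappa''>2\kappa'^2$ therefore holds on both sides of the transition for small $|t|$. For the form \eqref{eq:cusp}, it reads $|d\ln\kappa/d\ln|t||<(1-p)/2$. It does not require $|t|^p$ itself to be small.

In a harmonic trap, $K$ and $K'$ are finite at $\mu_c$ by Eq.~\eqref{eq:average}, and $K''\propto\int_0^\infty dE\,E^{-1/2}\kappa'(\mu-E)$. Inserting Eq.~\eqref{eq:cusp} gives the leading terms
\begin{equation}
K''\propto p\,|t|^{p-\frac12}
\begin{cases}
A_+B(\frac12,\frac12-p), & t<0,\\[2pt]
A_+B(p,\frac12-p)-A_-B(p,\frac12), & t>0,
\end{cases}
\end{equation}
where $B$ is Euler's beta function. The first line is positive. The reflection formula gives $B(p,\frac12)=\cos(\pi p)B(p,\frac12-p)$, so the second line is positive because $A_+>A_-$. Thus $K''\to+\infty$ on both sides.

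In both geometries, $1/K$ is consequently strictly concave on $[\mu_c-\delta,\mu_c]$ and on $[\mu_c,\mu_c+\delta]$ for some $\delta>0$. By (C), the onset is first order for $0<|\mu_0-\mu_c|<\delta$.

Consider an ordered equilibrium state with $\mu+\lambda\le\mu_c$. By (C) it has $\mu-\lambda<\mu_c-\delta$. Its atom number is therefore below
\begin{equation}
N_1=\av{N(\mu_c-\delta(1-c)/2)}<N(\mu_c).
\end{equation}
Likewise, an ordered equilibrium state with $\mu-\lambda\ge\mu_c$ has an atom number above $N_2=\av{N(\mu_c+\delta(1+c)/2)}>N(\mu_c)$. For $N_1<N<N_2$, every ordered equilibrium state is thus layered.

The discontinuity also occurs at fixed entropy. Let $C_N$ be the heat capacity at fixed atom number. A Legendre transform in $T$ adds the term
\begin{equation}
\frac{T\,(\partial_TK^{-1})^2}{2C_N}\,X^4
\end{equation}
to Eq.~\eqref{eq:Landau}. In a box its coefficient scales as $|t|^{2p-2}$, against $|t|^{p-2}$ for the negative term. In a harmonic trap it is finite, while the negative term diverges. The quartic coefficient remains negative sufficiently close to the transition.

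\subsection*{Closed-form solutions}

For power-law equations of state, the self-consistency condition has the same form as that for polytropes in the Hamiltonian mean-field model~\cite{Chavanis}. We use units with $N=\mu_0=1$, so that $K=s$ and $\gC/g=R/s$.

In a box, set $W=\sqrt{\mu^2-\lambda^2}$. Laplace's integral gives $\av{(\mu+\lambda c)^\ell}=W^\ell P_\ell(z)$. The atom number requires $W^{3/2}P_{3/2}=1$, and
\begin{equation}
\lambda X=W^{5/2}(P_{5/2}-zP_{3/2})=\tfrac25W^{5/2}(z^2-1)P'_{3/2}.
\end{equation}
With $\lambda=W\sqrt{z^2-1}$, this yields the first line of Eq.~\eqref{eq:box}. At $T=0$, a superflow with velocity $v$ has an energy density proportional to $nv^2$. Minimizing it at fixed $\av v$ along $\mathbf k$ makes $nv$ constant, and gives $f_\parallel=(\av n\av{1/n})^{-1}$. The second line of Eq.~\eqref{eq:box} follows from $P_{-3/2}=P_{1/2}$.

In a harmonic trap,
\begin{equation}
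1=\mu^3+\tfrac32\mu\lambda^2,\qquad X=\tfrac32\mu^2\lambda+\tfrac38\lambda^3 .
\end{equation}
Eliminating $\lambda$ from $\gC/g=\mu^2+\lambda^2/4$ gives Eq.~\eqref{eq:trap}.

For general $s$, at $\lambda=\mu$ we need the moments
\begin{equation}
m_s=\av{(1+c)^s}=\frac{2^s\,\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)}.
\end{equation}
They give $\lambda=m_s^{-1/s}$ and $X=m_{s+1}/m_s-1=s/(s+1)$. Then $g/\gC=s\lambda/2X$ is Eq.~\eqref{eq:window}.

\subsection*{Finite wavevector}

We return to the lattice gas and use the approximating-Hamiltonian theorem~\cite{Bogoliubov}. It states that, if $\|\hat X\|$ and $\|[\hat H_{\rm at},\hat X]\|$ are $O(M)$ and $gM>0$ is fixed, the free energy of Eq.~\eqref{eq:H} equals, up to $o(M)$, the minimum over $\lambda$ of the free energy of $\hat H_{\rm at}-\lambda\hat X+\lambda^2/4g$. Call the latter $L_k(\lambda)$, measured from its value at $\lambda=0$. The block estimates above show that $L_k/M\to L/M$ as $k\to0$, uniformly for bounded $\lambda$.

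Suppose that $\gC<1/K$. For small $\lambda_0$ and $\eta$, $L/M$ has a positive lower bound on $J=[\lambda_0/2,\lambda_0]$ whenever $|g/\gC-1|\le\eta$. The same is then true of $L_k/M$ for small $k$, so no minimizer lies in $J$. By uniform convergence, the minimizers lie below $J$ at $g=\gC(1-\eta)$ and above $J$ at $g=\gC(1+\eta)$. The order parameter must jump across $J$. This argument does not exclude a weak continuous onset before the jump, with an amplitude that vanishes as $k\to0$.

In the uniform BEC limit the range of $k$ can be computed. Let $M_d$ be the dimer mass, $g_d=4\pi\hbar^2a_d/M_d$, $\varepsilon_k=\hbar^2k^2/2M_d$ and $\zeta=\sqrt{n_da_d^3/\pi}\ll1$. For $\varepsilon_k\sim\zeta g_dn_d$, the period is much longer than the healing length and the LHY energy is local. For a profile $n_d(1+v\cos\varphi)$, the gradient and LHY energy densities are
\begin{gather}
\tfrac14\varepsilon_kn_d\big(1-\sqrt{1-v^2}\big),\nonumber\\
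\tfrac{64}{15}\zeta g_dn_d^2\,\av{(1+v\cos\varphi)^{5/2}} .
\end{gather}
The mean-field energy is exactly quadratic in $v$, and higher harmonics contribute only at order $\zeta^2$. The coefficient of $v^4$ is therefore $n_d(\varepsilon_k-2\zeta g_dn_d)/32$. To leading order in $\zeta$ it is negative, and the transition is first order, for
\begin{equation}
k<4\pi^{1/4}n_d^{3/4}a_d^{5/4}\simeq0.13\,k_{\rm F}(k_{\rm F}a)^{5/4},
\end{equation}
where we used $n_d=k_{\rm F}^3/6\pi^2$.

\end{document}
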